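# Relations among Fenchel–Nielsen twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the group of diffeomorphisms of Teichmüller space generated by the Fenchel–Nielsen twist flows along all simple closed curves. It is the graph product of copies of the real line over the curve graph: twists along disjoint curves commute, and there are no other relations. In fact a reduced composition of $n$ twists is an algebraic map of degree exactly $2^n$ in trace coordinates. As applications, for closed surfaces we obtain the same description for irrational powers of Dehn twists, and for a family of Goldman's twist flows on the $SL_2(\mathbb C)$ and $SU(2)$ character varieties.

## Introduction

The simplest deformation of a hyperbolic surface is to cut it along a simple closed geodesic $c$ and reglue after a shift by $t\in\mathbb R$. This defines the Fenchel–Nielsen twist flow
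$$E_c^t\colon \mathcal T\to\mathcal T$$
on the Teichmüller space $\mathcal T$. By Wolpert [Wo] it is the Hamiltonian flow of the length of $c$, and Thurston's earthquakes are limits of such flows [Ke]. Twists along disjoint curves commute. The purpose of this paper is to decide whether the twists satisfy any other relation. As far as we know, this has been open even for two intersecting curves.

Much is known about the corresponding question for Dehn twists. They satisfy the braid and lantern relations, but relations tend to disappear on passing to powers. Ishida [Is] treated two twists, Crisp and Paris [CP] treated the generators of Artin groups, and Koberda [Ko] proved that sufficiently high powers of the twists along finitely many distinct curves generate a right-angled Artin group. These results concern discrete groups, whereas $E_c^t$ is close to the identity for small $t$. Compositions of earthquakes have been studied for their fixed points by Bonsante and Schlenker [BS2], and as paths in $\mathcal T$ by Huang, Ohshika, Pan and Papadopoulos [HOPP]. Twist vector fields also appear in the recent preprint [SL] on right-angled Artin subgroups of mapping class groups.

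Our main result, Theorem 3.2.1, says that there is no other relation. For any surface of finite type, the group generated by all the $E_c^t$ is the graph product of copies of $\mathbb R$ over the curve graph, and it meets the mapping class group trivially. In particular, twists along any set of curves, by arbitrary non-zero amounts, generate the expected right-angled Artin group.

The proof is Galois-theoretical. In trace coordinates $E_c^t$ involves one square root, and changing the sign of that root replaces $t$ by $-t$. We show that the $n$ square roots occurring in a reduced composition are independent. To do so we pinch the last curve, and choose the signs of the other twists so that none of the other square roots branches. Towers of fields were used to prove freeness by White [Wh] and Cohen [Co], for the group generated by translations and power maps of the line. See also Panazzolo [Pa].

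The first application is to powers of Dehn twists on closed surfaces. A Dehn twist lies in a one-parameter group both on $\mathcal T$ and, by Kawazumi and Kuno [KK], on the completed group ring of the fundamental group. In both settings, powers with irrational exponents satisfy only the commutation relations (Theorems 4.3.1 and 4.3.2).

The second application is to Goldman's twist flows [Go1], [Go2]. Flows of this kind are known to generate very large groups, by work of Andrist [An] on Markov-type surfaces and of Daemi and Scaduto [DS] on $SU(2)$ moduli spaces. We show that the flows of polynomials in the squared traces of simple closed curves generate a graph product (Theorem 4.4.1). This parallels the theorem of Ahern and Rudin [AR] that the overshear group of $\mathbb C^2$ is an amalgamated product. Both applications combine the main argument with Ax's theorem [Ax].

We do not treat earthquakes along laminations which are not multicurves, nor non-integral rational powers of Dehn twists.

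**Contents.** 1. Words and characters. 2. Hyperbolic surfaces. 3. The twist group. 4. Twists of variable speed.

## 1. Words and characters

Let $S$ be a compact connected oriented surface of genus $g$ with $b$ boundary components, where $3g-3+b\ge1$. A *curve* is the isotopy class of a simple closed curve which neither bounds a disk nor is parallel to the boundary. We write $i(c,d)$ for the geometric intersection number, and say that $c$ *crosses* $d$ if $i(c,d)>0$.

### 1.1. Reduced words

For an abelian group $A$, let $G(A)$ be the group generated by symbols $(c,a)$, with $c$ a curve and $a\in A$, subject to
$$(c,a)(c,a')=(c,a+a'),\qquad (c,a)(d,a')=(d,a')(c,a)\quad\text{if } i(c,d)=0 .$$
This is the *graph product* of copies of $A$ over the curve graph. The group $G(\mathbb Z)$ is the right-angled Artin group of that graph.

**Definition 1.1.1.** A sequence of curves $(c_1,\dots,c_n)$ is *reduced* if, whenever $c_i=c_j$ with $i<j$, some $c_k$ with $i<k<j$ crosses $c_i$. A word $(c_1,a_1),\dots,(c_n,a_n)$ is *reduced* if its sequence of curves is reduced and all $a_j\neq0$.

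The reverse of a reduced sequence is reduced, and so is any block of consecutive terms. A shortest word representing an element of $G(A)$ is reduced, since otherwise a letter could be deleted or two letters merged. Hence a homomorphism defined on $G(A)$ is injective if it kills no non-empty reduced word.

We will also use Green's normal form theorem [Gr]: two reduced words represent the same element if and only if they differ by interchanges of adjacent letters whose curves are distinct and do not cross.

### 1.2. Twisting a character

Put $\pi=\pi_1(S,*)$. Represent a curve $c$ by an embedded circle avoiding $*$, and $\gamma\in\pi$ by a loop which meets the circle transversely $m$ times. Let $x_i\in\pi$ be the loop which follows $\gamma$ up to the $i$-th intersection point, turns right, goes once around the circle, and returns along $\gamma$. The $k$-th power of the right-handed Dehn twist acts by
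$$\gamma\mapsto x_1^k\cdots x_m^k\,\gamma .\tag{1.2.1}$$

More generally, let $\rho$ be a representation of $\pi$ in a group $H$. Let $Z$ be a map from the conjugacy classes of $\rho(c)^{\pm1}$ to $H$ which commutes with conjugation and with inversion. Then
$$\gamma\mapsto Z(\rho(x_1))\cdots Z(\rho(x_m))\,\rho(\gamma)\tag{1.2.2}$$
is again a representation, the twist deformation of [Go1]. Up to conjugacy it does not depend on the choices, and deformations along disjoint curves commute.

Let $\Omega$ be a field of characteristic $0$, and let $\mu,u\in\Omega^\times$ with $\mu^2\ne1$. Denote by $P_{\mu,u}$ the polynomial of degree at most $2$ such that
$$P_{\mu,u}(\mu^k)=u^k\qquad(k=-1,0,1).$$
We extend any function $\chi\colon\pi\to\Omega$ linearly to the group ring $\Omega\pi$.

**Definition 1.2.1.** With representatives of $c$ and of each $\gamma$ fixed arbitrarily, we define
$$\Theta_c(\chi;\mu,u)(\gamma):=\chi\big(P_{\mu,u}(x_1)\cdots P_{\mu,u}(x_m)\,\gamma\big).$$

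**Lemma 1.2.2.**

1. $\Theta_c(\chi;\mu^{-1},u)=\Theta_c(\chi;\mu,u^{-1})$.
2. Each value of $\Theta_c(\chi;\mu,u)$ is a linear combination of values of $\chi$, given by a formula independent of $\chi$ with coefficients in $\mathbb Z[\mu^{\pm1},(\mu^2-1)^{-1},u^{\pm1}]$. In particular $\Theta_c$ commutes with embeddings of fields.
3. Suppose $\chi$ is the character of $\rho\colon\pi\to GL_3(\Omega)$, and $\rho(c)$ has eigenvalues $\mu,1,\mu^{-1}$. Then $\Theta_c(\chi;\mu,u)$ is the character of (1.2.2), where $Z(h)$ acts on the corresponding eigenlines of $h$ by $u,1,u^{-1}$.

*Proof.* (1) The polynomials $P_{\mu^{-1},u}$ and $P_{\mu,u^{-1}}$ solve the same interpolation problem. (2) follows from Lagrange's formula. (3) We have $Z(h)=P_{\mu,u}(h)$. ∎

## 2. Hyperbolic surfaces

Assign a length $\ge0$ to each boundary component of $S$, where $0$ stands for a cusp. Let $\mathcal T$ be the Teichmüller space with these boundary lengths. For Fenchel–Nielsen coordinates, the hexagon formula and the collar lemma we refer to [Bu].

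### 2.1. Twists and lengths

We regard the holonomy of $X\in\mathcal T$ as a representation in $SO(2,1)$. Its character is
$$\chi_X(\gamma)=1+2\cosh\ell_\gamma(X),$$
where $\ell_\gamma$ is the translation length. These functions of $X$ are real-analytic and separate the points of $\mathcal T$.

The twist $E_c^t$ adds $t$ to the twist coordinate of $c$, in Fenchel–Nielsen coordinates for any pants decomposition containing $c$. It preserves $\ell_d$ whenever $i(c,d)=0$. With a suitable sign convention, its effect on the holonomy is (1.2.2), where $Z(h)$ is the translation by $t$ along the axis of $h$. Hence Lemma 1.2.2 (3) gives
$$\chi_{E_c^tX}=\Theta_c\big(\chi_X;\,e^{\ell_c(X)},\,e^t\big).\tag{2.1.1}$$

The following estimates are well known, compare [Ke], [BS1]. We include a proof.

**Lemma 2.1.1.** *Let $c,d$ be curves and $X'=E_c^tX$. Then*
$$|\ell_d(X')-\ell_d(X)|\ \le\ |t|\,i(c,d)\ \le\ \ell_d(X')+\ell_d(X).$$

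*Proof.* We may assume $m:=i(c,d)>0$. The universal cover of $X'$ arises from that of $X$ by cutting along the lifts of $c$ and regluing with a shift. An axis of $d$ in the cover of $X$ meets a sequence of lifts $D_j$, $j\in\mathbb Z$. In the cover of $X'$ this axis breaks into segments $[q_j,p_{j+1}]$ of lengths $a_j$, with $p_j,q_j\in D_j$. We can orient all the $D_j$ towards the same side of the axis so that the signed distance $q_j-p_j$ equals $t$ for all $j$.

The sum of $m$ consecutive $a_j$ is $\ell_d(X)$. Joining $p_j$ to $q_j$, we get $\ell_d(X')\le\ell_d(X)+m|t|$. Exchanging $X$ and $X'$ gives the first inequality.

The axis of $d$ in the cover of $X'$ meets $D_j$ at a point $r_j$. Let $b_j$ be the length of $[r_j,r_{j+1}]$, and put $y_j=r_j-p_j$, an $m$-periodic sequence. We claim
$$|(y_j-t)-y_{j+1}|\le a_j+b_j .$$
If $y_j-t=r_j-q_j$ and $y_{j+1}=r_{j+1}-p_{j+1}$ do not have opposite signs, this is the triangle inequality. Otherwise $[q_j,p_{j+1}]$ and $[r_j,r_{j+1}]$ intersect, and we apply the triangle inequality to the two triangles they form with $D_j$ and $D_{j+1}$. Summing over a period gives the second inequality. ∎

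### 2.2. Pinching a curve

By an *even germ* we mean the germ at $0^+$ of a real function of $\varepsilon>0$ which extends to a meromorphic function $h$ near $0\in\mathbb C$ with $h(-\varepsilon)=h(\varepsilon)$. The even germs form a field, which does not contain $e^\varepsilon$. Every even germ has a limit in $[-\infty,\infty]$.

**Proposition 2.2.1.** *Let $\mathcal P$ be a pants decomposition, $c\in\mathcal P$ and $X_*\in\mathcal T$. There is a real-analytic path $X(\varepsilon)$, $\varepsilon\in(0,\infty)$, passing through $X_*$, such that*

1. *$\ell_c(X(\varepsilon))=\varepsilon$, and $\ell_e(X(\varepsilon))$ is constant for $e\in\mathcal P\setminus\{c\}$;*
2. *$\chi_{X(\varepsilon)}(\gamma)$ is an even germ for every $\gamma\in\pi$.*

*Proof.* Use Fenchel–Nielsen coordinates $(\ell_e,\tau_e)_{e\in\mathcal P}$, where $\tau_e$ is the signed distance between feet of seams on the two sides of $e$. Put $\ell_c=\varepsilon$ and $\tau_c=a\varepsilon$, with $a=\tau_c(X_*)/\ell_c(X_*)$. Give the other coordinates their values at $X_*$. We have to prove (2).

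First suppose there are no cusps. The cuffs and seams cut the surface into right-angled hexagons, so every loop is homotopic to a closed path along cuffs and seams. At each foot of a seam take a positive orthonormal frame whose first vector is tangent to the cuff. The holonomy of the loop is a product of matrices of the forms
$$A(x)=\begin{pmatrix}\cosh x&\sinh x&0\\ \sinh x&\cosh x&0\\0&0&1\end{pmatrix},\qquad 
B(r)=\begin{pmatrix}\cosh r&0&\sinh r\\0&1&0\\ \sinh r&0&\cosh r\end{pmatrix},$$
and $\operatorname{diag}(1,-1,-1)$. Here $A(x)$ is a step along a cuff $e$, and $x$ is an integral combination of $\ell_e/2$ and $\tau_e$. The matrix $B(r)$ is a step along a seam of length $|r|$, and the diagonal matrix turns the frame around.

Consider a pair of pants with cuff lengths $l_1,l_2,l_3$, and put $C_k=\cosh(l_k/2)$ and $S_k=\sinh(l_k/2)$. The seam joining the first two cuffs satisfies
$$\cosh r=\frac{C_1C_2+C_3}{S_1S_2},\qquad 
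\sinh |r|=\frac{\sqrt{C_1^2+C_2^2+C_3^2+2C_1C_2C_3-1}}{S_1S_2}.\tag{2.2.1}$$
Both numerators are even and holomorphic near $\varepsilon=0$. So all our matrices are meromorphic near $\varepsilon=0$.

Put $J=\operatorname{diag}(-1,1,-1)$. It commutes with $B(r)$ and with diagonal matrices, and $JA(x)J=A(-x)$. The substitution $\varepsilon\mapsto-\varepsilon$ conjugates each step along $c$ by $J$, and fixes the steps along the other cuffs. By (2.2.1) it multiplies each $B(r)$ by $J^k$, where $k$ is the number of ends of the seam on $c$.

Thus the matrix $M$ of a step from $v$ to $v'$ is always replaced by $J^{\delta(v)}MJ^{\delta(v')}$, where $\delta=1$ on $c$ and $\delta=0$ elsewhere. The trace of the product around a closed path is therefore unchanged.

To include cusps, note that a path needs to visit a boundary component only by going out along a seam from a curve of $\mathcal P$, around the component, and back. If the component has length $l$, this excursion has matrix $B(r)A(\pm l)B(-r)$. Its entries are polynomials in
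$$\cosh(l/2),\qquad \sinh(l/2)\cosh r,\qquad \sinh(l/2)\sinh r .$$
By (2.2.1) these extend to $l=0$, with the same behavior under $\varepsilon\mapsto-\varepsilon$. So the same argument applies. ∎

## 3. The twist group

In this section all fields are subfields of the fraction field of the ring of real-analytic functions on $\mathcal T$. We denote by $F$ the field generated over $\mathbb R$ by the functions $\chi(\gamma)\colon X\mapsto\chi_X(\gamma)$, $\gamma\in\pi$.

### 3.1. The tower of a word

Let $w$ be a word $(c_1,t_1),\dots,(c_n,t_n)$ with $t_j\in\mathbb R$. For $X\in\mathcal T$ put
$$X_0=X,\qquad X_j=E_{c_j}^{t_j}X_{j-1},\qquad \Phi_w(X)=X_n .$$
We regard
$$\chi_j(\gamma):=\chi_{X_j}(\gamma),\qquad \mu_j:=e^{\ell_{c_j}(X_{j-1})}=e^{\ell_{c_j}(X_j)}$$
as functions of $X$, and define $L_j:=F(\mu_1,\dots,\mu_j)$. By (2.1.1),
$$\mu_j+\mu_j^{-1}=\chi_{j-1}(c_j)-1,\qquad \chi_j=\Theta_{c_j}(\chi_{j-1};\mu_j,e^{t_j}).\tag{3.1.1}$$
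Hence $\chi_j$ takes values in $L_j$, and $[L_j:L_{j-1}]\le2$. Applying (2.1.1) to $E_{c_j}^{-t_j}$, we also see that
$$L_j=\mathbb R\big(\mu_1,\dots,\mu_j,\ \chi_j(\gamma)\ (\gamma\in\pi)\big).\tag{3.1.2}$$

**Proposition 3.1.1.** *If $w$ is reduced, then $[L_n:F]=2^n$.*

The proof needs a description of the conjugates of $L_n$. For $\eta\in\{\pm1\}^n$, let $w^\eta$ be the word with letters $(c_j,\eta_jt_j)$. We mark the objects attached to it by a superscript $\eta$.

**Lemma 3.1.2.** *Suppose $[L_n:F]=2^n$. For every $\eta$ there is an $F$-isomorphism $\sigma_\eta\colon L_n\to L_n^\eta$ such that $\sigma_\eta(\chi_j(\gamma))=\chi_j^\eta(\gamma)$ for all $j$ and $\gamma$.*

*Proof.* Assume $\sigma_\eta$ has been defined on $L_{j-1}$. The minimal polynomial of $\mu_j$ over $L_{j-1}$ is $z^2-(\chi_{j-1}(c_j)-1)z+1$. Its image under $\sigma_\eta$ has the roots $(\mu_j^\eta)^{\pm1}$. So we may extend $\sigma_\eta$ by $\mu_j\mapsto(\mu_j^\eta)^{\eta_j}$. Lemma 1.2.2 then gives
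$$\sigma_\eta(\chi_j)=\Theta_{c_j}\big(\chi^\eta_{j-1};(\mu^\eta_j)^{\eta_j},e^{t_j}\big)=\Theta_{c_j}\big(\chi^\eta_{j-1};\mu^\eta_j,e^{\eta_jt_j}\big)=\chi_j^\eta .\qquad ∎$$

*Proof of Proposition 3.1.1.* We argue by induction on $n$, the case $n=0$ being trivial. Let $n\ge1$ and assume the result for all reduced words of length $m:=n-1$. Suppose, for a contradiction, that $\mu_n\in L_{n-1}$.

*Step 1: reversing the word.* Put $c=c_n$ and $(d_j,s_j)=(c_{n-j},-t_{n-j})$ for $1\le j\le m$. The sequence $(c,d_1,\dots,d_m)$ is reduced. For $\eta\in\{\pm1\}^m$ and $Y\in\mathcal T$, put
$$Y^\eta_0=Y,\qquad Y^\eta_j=E_{d_j}^{\eta_js_j}Y^\eta_{j-1},\qquad \nu_j^\eta=e^{\ell_{d_j}(Y^\eta_{j-1})}.$$

Take $Y=X_{n-1}$ as the independent variable. By (3.1.2), our supposition becomes
$$e^{\ell_c}\in F(\nu^\eta_1,\dots,\nu^\eta_m)\tag{3.1.3}$$
for $\eta=(1,\dots,1)$. By the inductive assumption this field has degree $2^m$ over $F$, so Lemma 3.1.2 applies. The conjugates of $e^{\ell_c}$ over $F$ are among $e^{\pm\ell_c}$. Therefore (3.1.3) holds for *every* $\eta$. We may thus write
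$$Q_\eta\,e^{\ell_c}=R_\eta,\tag{3.1.4}$$
where $Q_\eta$ and $R_\eta$ are real polynomials in the $\chi(\gamma)$ and the $\nu_j^\eta$, and $Q_\eta$ is not identically zero on $\mathcal T$.

*Step 2: choosing a path.* There is a pants decomposition $\mathcal P$ which contains $c$ and contains no $d_j$ different from $c$. Indeed, any curve of a pants decomposition can be replaced in infinitely many ways while the other curves are kept.

Every $d_j\neq c$ crosses some curve of $\mathcal P$. Put
$$N=\max_j\sum_k|s_k|\,i(d_j,d_k),$$
with $N=0$ if $m=0$. By the collar lemma there is $\varepsilon_0>0$ such that any curve crossing a simple closed geodesic of length less than $\varepsilon_0$ has length greater than $N+1$.

Choose $X_*\in\mathcal T$ such that $\ell_e(X_*)<\varepsilon_0$ for all $e\in\mathcal P$, and $Q_\eta(X_*)\ne0$ for all $\eta$. This is possible because the first condition defines a non-empty open set and the $Q_\eta$ are analytic.

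From now on we restrict all functions to the path $Y=X(\varepsilon)$ of Proposition 2.2.1. The path is analytic and passes through $X_*$, so the germ of each $Q_\eta$ at $\varepsilon=0^+$ is non-zero. For $\varepsilon<\varepsilon_0$, the first inequality of Lemma 2.1.1 gives
$$\ell_{d_j}(Y^\eta_{j-1})\ge1\qquad\text{for all }\eta\text{ and all }j\text{ with }d_j\ne c.\tag{3.1.5}$$

*Step 3: choosing the signs.* We choose $\eta_1,\dots,\eta_m$ successively so that, for each $j$,

- (a) $\nu_j^\eta$ and all values of the character of $Y_j^\eta$ are even germs;
- (b) if $d_j$ crosses $c$, then $\lim_{\varepsilon\to0}\ell_c(Y^\eta_j)\in(0,\infty]$.

The character of $Y_0^\eta$ consists of even germs by Proposition 2.2.1. Suppose the signs have been chosen up to $j-1$. Then $h:=2\cosh\ell_{d_j}(Y^\eta_{j-1})$ is an even germ. We claim that its limit lies in $(2,\infty]$.

If $d_j\ne c$, this follows from (3.1.5). If $d_j=c$, then some $d_k$ with $k<j$ crosses $c$, because $(c,d_1,\dots,d_m)$ is reduced. Take the largest such $k$. The twists strictly between the $k$-th and the $j$-th do not change the length of $c$. So $\ell_c(Y^\eta_{j-1})=\ell_c(Y^\eta_k)$, and the claim follows from (b) for $k$.

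By the claim, $4/h^2$ is holomorphic at $0$ with value in $[0,1)$. Consequently
$$\nu_j^\eta=\frac h2\Big(1+\sqrt{1-4/h^2}\,\Big)$$
is an even germ. By (2.1.1) and Lemma 1.2.2 (2), the characters of both surfaces
$$Y^\pm:=E_{d_j}^{\pm s_j}Y^\eta_{j-1}$$
consist of even germs. So (a) holds for either choice of $\eta_j$.

If $d_j$ does not cross $c$, we put $\eta_j=1$. If it does, we apply the second inequality of Lemma 2.1.1 to $Y^+=E_{d_j}^{2s_j}Y^-$ and obtain
$$\ell_c(Y^+)+\ell_c(Y^-)\ge2|s_j|>0 .$$
Both lengths have limits in $[0,\infty]$, and at least one of the limits is positive. We choose $\eta_j$ accordingly. This gives (b).

For the resulting $\eta$, both $Q_\eta$ and $R_\eta$ are even germs, and $Q_\eta\ne0$. By (3.1.4), $e^\varepsilon$ is an even germ. This contradiction proves the proposition. ∎

### 3.2. Relations among twists

For a real-analytic diffeomorphism $\Phi$ of $\mathcal T$, let $F_\Phi$ be the field generated by $F$ and the functions $\chi(\gamma)\circ\Phi$. We call $[F_\Phi:F]$ the *degree* of $\Phi$. A diffeomorphism induced by a homeomorphism of $S$ permutes the functions $\chi(\gamma)$, and so has degree $1$.

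**Theorem 3.2.1.** *The homomorphism*
$$G(\mathbb R)\to\operatorname{Diff}(\mathcal T),\qquad (c,t)\mapsto E_c^t,$$
*is injective. If $w$ is a reduced word of length $n$, then $\Phi_w$ has degree $2^n$. In particular, if $n\geq1$, then $\Phi_w$ is not induced by a homeomorphism of $S$.*

*Proof.* Let $w$ be reduced of length $n\ge1$. By Proposition 3.1.1 and Lemma 3.1.2 we have the isomorphisms $\sigma_\eta$.

Suppose $\chi_n$ takes values in $F$, and take $\eta=(1,\dots,1,-1)$. Then $\chi_n^\eta=\sigma_\eta(\chi_n)=\chi_n$. Characters separate points, so
$$E_{c_n}^{-t_n}X_{n-1}=E_{c_n}^{t_n}X_{n-1}.$$
This is impossible, since the two twist coordinates differ by $2t_n$. Hence $\Phi_w$ is not the identity, and the injectivity follows from §1.1.

The interchanges in the normal form theorem do not alter the order of the letters belonging to any one curve. Hence the $2^n$ reduced words $w^\eta$, read in either direction, represent distinct elements of $G(\mathbb R)$. By the injectivity just proved, the maps $\Phi_{w^\eta}$ are distinct. Thus the $\sigma_\eta$ restrict to $2^n$ distinct $F$-embeddings of $F_{\Phi_w}$. Since $F_{\Phi_w}\subset L_n$, its degree over $F$ is $2^n$. ∎

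**Corollary 3.2.2.** *Choose any real number $t_c\ne0$ for each curve $c$. Then the twists $E_c^{t_c}$ generate the right-angled Artin group $G(\mathbb Z)$.*

*Proof.* The map $(c,k)\mapsto(c,kt_c)$ takes reduced words to reduced words. ∎

**Corollary 3.2.3.** *Let $\Gamma$ be the group of diffeomorphisms of $\mathcal T$ induced by homeomorphisms of $S$ which preserve the assigned boundary lengths. Then $\Gamma$ and the twists generate the semidirect product $G(\mathbb R)\rtimes\Gamma$.*

*Proof.* We have $\varphi E_c^t\varphi^{-1}=E_{\varphi(c)}^{\pm t}$ for $\varphi\in\Gamma$. The two subgroups meet trivially by Theorem 3.2.1. ∎

## 4. Twists of variable speed

From here on $S$ is closed of genus $g\ge2$, and $d=6g-6$. We allow the amount of twisting along a curve to depend on its length.

Let $\mathcal X$ be the $SL_2(\mathbb C)$ character variety of $\pi$. The variety $\operatorname{Hom}(\pi,SL_2(\mathbb C))$ is irreducible [RBC], and hence so is $\mathcal X$. The irreducible characters form a complex manifold $\mathcal X^\circ\subset\mathcal X$ of dimension $d$. On $\mathcal X$ we have the adjoint character
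$$\chi(\gamma)=\operatorname{tr}(\gamma)^2-1 .$$

Lifting holonomies to $SL_2(\mathbb R)$ embeds $\mathcal T$ in $\mathcal X^\circ$ as a totally real submanifold of real dimension $d$, on which $\chi$ restricts to the character of §2.1. So a polynomial in the $\chi(\gamma)$ vanishes on $\mathcal T$ if and only if it vanishes on some, or every, non-empty open subset of $\mathcal X^\circ$. We may therefore regard the field
$$F_{\mathbb C}:=\mathbb C\big(\chi(\gamma):\gamma\in\pi\big)$$
as a field of functions on any of these sets. Its transcendence degree over $\mathbb C$ is $d$.

### 4.1. The generic tower

Fix a reduced sequence $(c_1,\dots,c_n)$, and let the parameters $t_j>0$ of §3.1 vary. Then $\chi_j$, $\mu_j$ and $v_j:=e^{t_j}$ are real-analytic functions on $\mathcal T\times(0,\infty)^n$. Put
$$\mathcal K_j:=F_{\mathbb C}(\mu_1,v_1,\dots,\mu_j,v_j).$$

**Lemma 4.1.1.**

1. *For each $j\geq1$, the element $\mu_j$ has degree $2$ over $\mathcal K_{j-1}$, and $v_j$ is transcendental over $\mathcal K_{j-1}(\mu_j)$.*
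2. *The function $\chi_j(e)$ is non-constant for every curve $e$ and every $j\ge0$.*
3. *If $n\ge1$, some value of $\chi_n$ lies outside $F_{\mathbb C}$.*

*Proof.* (1) Suppose $Q\mu_j=R$, where $Q\not\equiv0$ and $R$ are polynomials in the generators of $\mathcal K_{j-1}$. Taking real or imaginary parts, we may assume that their coefficients are real. Fix values of the $t_i$ for which $Q$ is not identically zero on $\mathcal T$. Then $\mu_j\in L_{j-1}$, contrary to Proposition 3.1.1. The second assertion holds because no element of $\mathcal K_{j-1}(\mu_j)$ depends on $t_j$.

(2) The map $X\mapsto X_j$ is a diffeomorphism, and $\ell_e$ is non-constant.

(3) The point $X_n$ depends on $t_n$, hence so does some $\chi_n(\gamma)$. ∎

### 4.2. Algebraic independence

We consider entire functions of the form
$$f(z)=sz+p(1+2\cosh z)\sinh z,\qquad s\in\mathbb C,\quad p\in\mathbb C[x].$$
We call $f$ *non-resonant* if $p\ne0$ or $s\notin\mathbb Q$. The derivative $f'$ is a polynomial in $\cosh z$, of degree $\deg p+1$ if $p\ne0$. Hence, for non-resonant $f$,
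$$a+bf'\ \text{ is a non-zero polynomial in }\cosh z\ \text{ for all }(a,b)\in\mathbb Q^2\setminus\{(0,0)\}.\tag{4.2.1}$$

**Definition 4.2.1.** Let $U\subset\mathcal X^\circ$ be non-empty, open and connected. A *chain* of type $(c_1,f_1),\dots,(c_n,f_n)$ on $U$ consists of holomorphic functions $\ell_j$ and $\psi_j(\gamma)$ on $U$ such that $\psi_0=\chi$, the functions $\sinh\ell_j$ have no zeros, and
$$1+2\cosh\ell_j=\psi_{j-1}(c_j),\qquad \psi_j=\Theta_{c_j}\big(\psi_{j-1};e^{\ell_j},e^{f_j(\ell_j)}\big)\qquad(1\le j\le n).$$

**Proposition 4.2.2.** *Suppose $(c_1,\dots,c_n)$ is reduced and every $f_j$ is non-resonant. For any chain of this type, $\psi_n(e)$ is non-constant for every curve $e$. If $n\ge1$, some value of $\psi_n$ lies outside $F_{\mathbb C}$.*

For the proof we recall Ax's theorem ([Ax], Theorem 3). Let $y_1,\dots,y_N$ be holomorphic functions on a domain in $\mathbb C^d$ which are linearly independent over $\mathbb Q$ modulo constants. Then
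$$\operatorname{tr.deg}_{\mathbb C}\mathbb C(y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})\ \ge\ N+\operatorname{rank}\big(\partial y_i/\partial z_k\big).$$

*Proof of Proposition 4.2.2.* Put $u_j=e^{f_j(\ell_j)}$ and
$$K_j=F_{\mathbb C}(e^{\ell_1},u_1,\dots,e^{\ell_j},u_j).$$
Then $\psi_j$ takes values in $K_j$, and $K_j$ is algebraic over $F_{\mathbb C}(u_1,\dots,u_j)$.

Choose algebraically independent functions $z_1,\dots,z_d$ among the $\chi(\gamma)$. After shrinking $U$, we may assume that they are coordinates which identify $U$ with a ball. The field $F_{\mathbb C}$ is algebraic over $\mathbb C(z_1,\dots,z_d)$, so it is stable under each $\partial=\partial/\partial z_i$. By induction every $K_j$ is stable under $\partial$ and contains $\partial\ell_j$. Indeed, $e^{\ell_j}$ is algebraic over $K_{j-1}$, and $\partial u_j=u_jf_j'(\ell_j)\,\partial\ell_j$.

We prove by induction on $m\le n$ that there is an $F_{\mathbb C}$-isomorphism
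$$\mathcal K_m\to K_m,\qquad \mu_j\mapsto e^{\ell_j},\quad v_j\mapsto u_j\quad(j\le m).\tag{4.2.2}$$
Such an isomorphism takes $\chi_j$ to $\psi_j$ for $j\le m$, by Lemma 1.2.2 (2). So the case $m=n$, together with Lemma 4.1.1, proves the proposition.

Let $m\ge1$ and assume (4.2.2) for all smaller indices. By Lemma 4.1.1,
$$e^{\ell_k}\notin K_{k-1}\quad\text{and}\quad\cosh\ell_k\in K_{k-1}\setminus\mathbb C\qquad(k\le m).\tag{4.2.3}$$
Moreover the isomorphism for $m-1$ extends by $\mu_m\mapsto e^{\ell_m}$. It remains to show that $u_m$ is transcendental over $K_{m-1}$.

First we show that the $2m$ functions $\ell_j$ and $f_j(\ell_j)$, $j\le m$, are linearly independent over $\mathbb Q$ modulo constants. Suppose
$$\sum_{j\le k}\big(a_j\ell_j+b_jf_j(\ell_j)\big)$$
is constant, with rational coefficients and $(a_k,b_k)\ne(0,0)$. Choose $\partial$ with $\partial\ell_k\ne0$. Differentiating, we get
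$$\big(a_k+b_kf_k'(\ell_k)\big)\,\partial\ell_k\in K_{k-1}.$$
The first factor is a non-zero element of $K_{k-1}$ by (4.2.1) and (4.2.3). So $\partial\ell_k\in K_{k-1}$. It follows that
$$\sinh\ell_k=\frac{\partial\cosh\ell_k}{\partial\ell_k}\in K_{k-1},$$
and hence $e^{\ell_k}\in K_{k-1}$. This contradicts (4.2.3).

For each $i$, the functions $\log(z_i-\beta)$ with $|\beta|$ large form an uncountable family which is linearly independent modulo constants. So we can choose $y_i=\log(z_i-\beta_i)$, $1\le i\le d$, such that the $2m+d$ functions $\ell_j$, $f_j(\ell_j)$, $y_i$ are still linearly independent over $\mathbb Q$ modulo constants. Their Jacobian matrix has rank $d$.

By Ax's theorem, these functions and their exponentials generate a field of transcendence degree at least $2m+2d$. Since $f_j(\ell_j)\in\mathbb C(\ell_j,e^{\ell_j})$, this field is algebraic over
$$\mathbb C(\ell_1,\dots,\ell_m,\ u_1,\dots,u_m,\ y_1,\dots,y_d,\ z_1,\dots,z_d).$$
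So these $2m+2d$ generators are algebraically independent. In particular $u_m$ is transcendental over $\mathbb C(z_1,\dots,z_d,u_1,\dots,u_{m-1})$, and hence over $K_{m-1}$. This completes the induction. ∎

### 4.3. Irrational powers of Dehn twists

For $s\in\mathbb R$ define
$$T_c^s\colon\mathcal T\to\mathcal T,\qquad T_c^s(X)=E_c^{\,s\ell_c(X)}(X).$$
This is a flow, and $T_c^1$ is induced by a Dehn twist along $c$.

**Theorem 4.3.1.** *Let $(c_1,\dots,c_n)$ be reduced, $n\ge1$, and let $s_1,\dots,s_n$ be irrational. Then $T_{c_n}^{s_n}\circ\dots\circ T_{c_1}^{s_1}$ is not induced by a homeomorphism of $S$. In particular, for any irrational $s$, the maps $T_c^s$ generate $G(\mathbb Z)$.*

*Proof.* Consider the successive images of $X\in\mathcal T$. Their characters, and the lengths of the curves being twisted, are real-analytic in $X$. By (2.1.1) they extend, near a point of $\mathcal T\subset\mathcal X^\circ$, to a chain with $f_j(z)=s_jz$. If the composition were induced by a homeomorphism, all values of $\psi_n$ would lie in $F_{\mathbb C}$. This contradicts Proposition 4.2.2. ∎

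The hypothesis on the exponents cannot simply be replaced by $s_j\notin\mathbb Z$. If $c$ bounds a one-holed torus, then $T_c^{1/2}$ is the mapping class obtained by extending the elliptic involution of that torus.

Next let $\widehat{\mathbb C\pi}$ be the completion of the group ring with respect to the augmentation ideal $I$. Let $C$ be a simple closed curve avoiding $*$. Kawazumi and Kuno ([KK], Lemma 5.1.1 and Theorem 5.2.1) show that the right-handed Dehn twist along $C$ acts on $\widehat{\mathbb C\pi}$ as $\exp(D_C)$. Here $D_C$ is the derivation defined by $\frac12(\log C)^2$, and it is nilpotent modulo each power of $I$. So we have the automorphisms
$$t_C^s:=\exp(sD_C),\qquad s\in\mathbb C;$$
see also [MT]. In the notation of §1.2,
$$t_C^s(\gamma)=x_1^s\cdots x_m^s\,\gamma,\qquad x^s:=\exp(s\log x).\tag{4.3.1}$$
Indeed, modulo any power of $I$ both sides are polynomial in $s$, and they agree for $s\in\mathbb Z$ by (1.2.1). For the same reason these automorphisms commute for disjoint curves.

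**Theorem 4.3.2.** *Let $C_1,\dots,C_n$, $n\ge1$, be simple closed curves avoiding $*$ whose isotopy classes in $S$ form a reduced sequence. Let $s_j\in\mathbb C\setminus\mathbb Q$. Then $t_{C_1}^{s_1}\circ\dots\circ t_{C_n}^{s_n}$ is not the composition of an inner automorphism of $\widehat{\mathbb C\pi}$ with an automorphism of $\pi$.*

*In particular, for pairwise non-isotopic curves in minimal position, any powers of their Dehn twists with exponents in $\mathbb C\setminus\mathbb Q$ generate the corresponding right-angled Artin group.*

*Proof.* For $h\in SL_2(\mathbb C)$ with trace close to $2$, define $h^s$ by the principal logarithm. For $\rho_0$ near the trivial representation, let $\rho_j$ be the deformation (1.2.2) of $\rho_{j-1}$ along $C_j$ with $Z(h)=h^{s_j}$. Each $\rho_j$ depends holomorphically on $\rho_0$, and is trivial when $\rho_0$ is trivial.

Let $\mathcal O$ be the analytic local ring of $\operatorname{Hom}(\pi,SL_2(\mathbb C))$ at the trivial representation. Then $\rho_j$ is a representation over $\mathcal O$ which is trivial modulo the maximal ideal. So it extends to a continuous homomorphism $\widehat{\mathbb C\pi}\to M_2(\widehat{\mathcal O})$. By (4.3.1) we have $\rho_j=\rho_{j-1}\circ t_{C_j}^{s_j}$.

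Suppose the composition in the statement agrees with $\varphi\in\operatorname{Aut}\pi$ up to an inner automorphism. Then
$$\operatorname{tr}\rho_n(\gamma)=\operatorname{tr}\rho_0(\varphi\gamma)\qquad(\gamma\in\pi)$$
in $\widehat{\mathcal O}$, hence in $\mathcal O$. A character is determined by its values on a fixed finite subset of $\pi$. So these identities all hold on one neighborhood $V$ of the trivial representation.

Irreducible representations are dense. Hence some connected open set $U\subset\mathcal X^\circ$ admits a holomorphic lift to $V$. Let $\psi_j$ be the adjoint character of $\rho_j$ along this lift.

We check by induction on $j$ that, after shrinking $U$, we obtain a chain with $f_j(z)=s_jz$. By Proposition 4.2.2 applied to the first $j-1$ steps, $\psi_{j-1}(C_j)$ is non-constant. So on a smaller $U$ the eigenvalues of $\rho_{j-1}(C_j)$ are $e^{\pm\ell_j/2}$, where $\ell_j$ is holomorphic, small and nowhere zero. Lemma 1.2.2 (3) gives the required formula for $\psi_j$.

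But $\psi_n(\gamma)=\chi(\varphi\gamma)\in F_{\mathbb C}$ for all $\gamma$. This contradicts Proposition 4.2.2. ∎

### 4.4. Goldman's twist flows

For a curve $c$ and $p\in\mathbb C[x]$, let $\Sigma_c^p$ be the holomorphic automorphism of $\mathcal X$ given by (1.2.2) with
$$Z(h)=\exp\Big(\tfrac14\,p\big((\operatorname{tr}h)^2-1\big)\,(h^2-h^{-2})\Big).$$
These are the time-one maps of Goldman's Hamiltonian flows of the polynomials in $\operatorname{tr}(c)^2$ [Go1], [Go2]. We have $\Sigma_c^p\Sigma_c^q=\Sigma_c^{p+q}$, and the maps for disjoint curves commute. If $p$ is real, then $\Sigma_c^p$ preserves the set of $SU(2)$ characters.

**Theorem 4.4.1.** *The maps $\Sigma_c^p$, $p\in\mathbb C[x]$, generate the graph product $G(\mathbb C[x])$. Those with $p\in\mathbb R[x]$, restricted to the $SU(2)$ character variety, generate $G(\mathbb R[x])$. In both cases no non-trivial element is induced by a homeomorphism of $S$.*

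*Proof.* Let $(c_1,p_1),\dots,(c_n,p_n)$ be a reduced word with $n\ge1$. Let $\psi_j$ be the pull-back of $\chi$ by $\Sigma_{c_j}^{p_j}\circ\dots\circ\Sigma_{c_1}^{p_1}$.

If $h^2$ has eigenvalues $e^{\pm\ell}$, then $Z(h)$ has the corresponding eigenvalues $\exp(\pm f(\ell)/2)$, where
$$f(z)=p(1+2\cosh z)\sinh z .$$
We use Proposition 4.2.2 inductively, as in the previous proof, to avoid the values $\psi_{j-1}(c_j)=3$ and $-1$. Then any non-empty open subset of $\mathcal X^\circ$ contains an open set on which the $\psi_j$ form a chain with non-resonant $f_j$.

Hence there is no $\varphi\in\operatorname{Aut}\pi$ such that $\psi_n(\gamma)=\chi(\varphi\gamma)$ for all $\gamma$ on a non-empty open subset of $\mathcal X^\circ$. This proves the assertions for $\mathcal X$.

The irreducible $SU(2)$ characters form a totally real submanifold of $\mathcal X^\circ$ of real dimension $d$. So such identities, if they held for $SU(2)$ characters, would hold on a neighborhood of that submanifold. This proves the assertions for $SU(2)$. ∎

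It is natural to ask whether Theorem 3.2.1 extends to earthquakes along all measured laminations. Our argument uses in an essential way that a twist along a closed curve is an algebraic map.
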